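# A short proof of the permanence properties of the relative F-rational signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu proved that the relative F-rational signature is compatible with the Γ-construction, is preserved by flat local maps with geometrically regular closed fibre, and is lower semicontinuous on finite type algebras over a local G-ring. We give a short proof based on an elementary descent argument for subspaces of a socle. It also shows that the signature is exactly preserved for all sufficiently small Γ.

## 1. Introduction

All rings are Noetherian $\mathbb F_p$-algebras, and $q$ denotes a power of $p$. For an ideal $J$ of finite colength in a local ring $R$, let
$$e(J)=\lim_{q\to\infty}\ell(R/J^{[q]})/q^{\dim R}$$
be its Hilbert–Kunz multiplicity. The unit ideal is allowed and has multiplicity $0$. Building on Hochster–Yao [HY], Smirnov and Tucker [ST] defined the *relative F-rational signature*
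$$s(R)=\inf\left\{\frac{e(I)-e(J)}{\ell(J/I)}\ :\ I\text{ a parameter ideal},\ J\supsetneq I\right\}\ \ge 0 .$$

Let $A$ be a complete local ring with coefficient field $k_A$, and fix a $p$-basis $\Lambda$ of $k_A$. For a cofinite subset $\Gamma\subseteq\Lambda$, the Γ-construction of Hochster–Huneke [HH] is $A^\Gamma=\bigcup_q k_A(\Gamma^{1/q})\,\widehat\otimes_{k_A}A$. For a finite type $A$-algebra $R$ and a prime $Q$ of $R$, put $R^\Gamma=R\otimes_AA^\Gamma$ and $Q^\Gamma=\sqrt{QR^\Gamma}$. "For all small $\Gamma$" means for all cofinite subsets of some cofinite $\Gamma_0\subseteq \Lambda$.

**Theorem 1.**

* **(a)** For $A,R,Q$ as above, $s(R^\Gamma_{Q^\Gamma})\le s(R_Q)$ for all $\Gamma$, with equality for all small $\Gamma$. In particular, $s(R_Q)=\sup_\Gamma s(R^\Gamma_{Q^\Gamma})$.
* **(b)** If $R\to S$ is a flat local map of local rings with geometrically regular closed fibre, then $s(R)=s(S)$.
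* **(c)** If $R$ is of finite type over a local G-ring, then $Q\mapsto s(R_Q)$ is lower semicontinuous on $\operatorname{Spec}R$.

### Previous results

Smirnov and Tucker [ST] proved the F-finite cases of (b) and (c). The supremum formula in (a), together with (b) and (c), is the main theorem of Lyu [Lyu, Theorems 7.1–7.3]. I know of no other proof of it. The recent paper [ST2] quotes (a) from [Lyu] as an equality up to an arbitrary $\varepsilon>0$.

For (a), Lyu truncates the invariant at a fixed $q$ and controls the error by Polstra's uniform bounds [Pol]. He treats the truncated invariant by a constructibility argument over a strict henselization, a lemma on separable points of varieties, and Galois descent. For (b), he approximates regular maps by regular maps of F-finite rings, using modules of differentials and André's theorem on formal smoothness. He then applies the F-finite case, which rests on the dual F-signature.

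### What is new

Our proofs of (a) and (b) use none of these tools, and (b) is proved without its F-finite case. Part (a) follows from one descent argument, Proposition 3. Part (b) is reduced to a polynomial ring in one variable, where it follows from the same proposition and a count of leading coefficients. The equality for small $\Gamma$ in (a) appears to be new. The short deduction of (c) from (a) and (b) is Lyu's.

Sections 2–6 contain the whole proof. The appendix is not needed for it. There we extend (c) to all excellent rings, a case left open in [LM], without using the F-finite case of (c).

### Quoted results

Besides standard commutative algebra, we use four facts. All four predate [Lyu] and are also used there.

* **(F1)** If $s(R)>0$, then $R$ is a Cohen–Macaulay domain. Indeed, $s(\widehat R)=s(R)>0$ makes $\widehat R$ F-rational [ST, Proposition 2.1], hence normal and Cohen–Macaulay [HH, Theorem 4.2].
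* **(F2)** If $(R,\mathfrak m)$ is Cohen–Macaulay, then $s(R)$ can be computed using any one parameter ideal $I$ and only the ideals $J$ with $I\subsetneq J\subseteq I:\mathfrak m$ [ST, Corollary 3.7].
* **(F3)** $A^\Gamma$ is an F-finite local ring, flat and purely inseparable over $A$, with maximal ideal $\mathfrak m_AA^\Gamma$. If $D$ is a domain of finite type over $A$, then $D^\Gamma$ is a domain for all small $\Gamma$ [HH, (6.11) and Lemma 6.13].
* **(F4)** If $R$ is an F-finite Cohen–Macaulay domain, then $Q\mapsto s(R_Q)$ is lower semicontinuous [ST, §5]. This is used only for (c).

## 2. A function on subspaces of the socle

Call a local map $(R,\mathfrak m,k)\to(S,\mathfrak n,L)$ *weakly regular* if it is flat and $S/\mathfrak mS$ is regular. Elements $z=z_1,\dots,z_c$ of $S$ that lift a regular system of parameters of $S/\mathfrak mS$ will be called *fibre parameters*. Thus $\mathfrak n=(\mathfrak m,z)$ and $\dim S=\dim R+c$. If $S\to T$ is also weakly regular, with fibre parameters $w$, it follows that $R\to T$ is weakly regular with fibre parameters $z,w$.

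For a weakly regular map, $S$ is Cohen–Macaulay if and only if $R$ is, and $S/(z^q)=S/(z_1^q,\dots,z_c^q)$ is flat over $R$ [Mat, corollaries to Theorems 23.3 and 22.5]. The closed fibre of $R\to S/(z^q)$ has length $q^c$. So $\ell(S/(J,z)^{[q]})=q^c\,\ell(R/J^{[q]})$ for every ideal $J\subseteq R$ of finite colength. In particular,
$$\ell(S/(J,z))=\ell(R/J),\qquad e(J,z)=e(J).\tag{1}$$

Now let $R$ be Cohen–Macaulay. Fix a parameter ideal $I$ and elements $v_1,\dots,v_n\in I:\mathfrak m$ that give a basis of the socle of $R/I$.

Let $R\to S$ be weakly regular, with notation as above. Then $(I,z)$ is a parameter ideal of $S$. The ring $S/(z)$ is flat over $R$ and its maximal ideal is generated by $\mathfrak m$. Hence the same elements $v_j$ give an $L$-basis of the socle of $S/(I,z)$. The ideals between $(I,z)$ and $(I,z):\mathfrak n$ are therefore the ideals
$$J_U=(I,z)+\Big(\sum_j a_jv_j\ :\ a\in S^n,\ a\bmod\mathfrak n\in U\Big),$$
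where $U$ is a subspace of $L^n$. Put
$$h_S(U)=e(I,z)-e(J_U).$$
This includes the case $S=R$. By (F2),
$$s(S)=\inf_{0\ne U\subseteq L^n}\frac{h_S(U)}{\dim U}.\tag{2}$$

**Lemma 2.**

1. The function $h_S$ does not depend on the choice of $z$.
2. If $S\to T$ is weakly regular and $K$ is the residue field of $T$, then $h_T(KU)=h_S(U)$, where $KU\subseteq K^n$ is the span of $U$. In particular, $s(T)\le s(S)$.
3. The function $h_S$ is submodular: $h_S(U+W)+h_S(U\cap W)\le h_S(U)+h_S(W)$.

*Proof.* (1) Let $M=(I:\mathfrak m)^{[q]}/I^{[q]}$. By flatness, $M\otimes_RS/(z^q)$ embeds in $S/(I,z)^{[q]}$. Since $\mathfrak m^{[q]}M=0$, this module equals $M\otimes_RS/\mathfrak n^{[q]}$. So $J_U^{[q]}/(I,z)^{[q]}$ is the submodule of $M\otimes_RS/\mathfrak n^{[q]}$ generated by the elements $\sum_jv_j^q\otimes a_j^q$ with $a\bmod \mathfrak n\in U$. This description does not involve $z$.

(2) Let $w$ be fibre parameters for $S\to T$. By part 1, we may compute $h_T$ with the fibre parameters $z,w$. Then $J_{KU}=(J_U,w)$, and formula (1) for $S\to T$ gives the equality. The inequality follows from formula (2).

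(3) We have $J_{U+W}^{[q]}=J_U^{[q]}+J_W^{[q]}$ and $J_{U\cap W}^{[q]}\subseteq J_U^{[q]}\cap J_W^{[q]}$. Take lengths modulo $(I,z)^{[q]}$, divide by $q^{\dim S}$, and let $q\to\infty$. ∎

## 3. Descent to an intersection of fields

The next argument constructs a canonical destabilizing subspace, in the manner of Harder–Narasimhan theory. Submodularity at a fixed $q$ appears in [Lyu, Lemma 4.1], where it is used for Galois descent. The idea of letting a subspace stabilize as $\Gamma$ shrinks was used by Enescu and Hochster [EH] for F-injectivity.

**Proposition 3.** Let $(R,\mathfrak m,k)$ be Cohen–Macaulay, let $R\to T$ be weakly regular, and let $K$ be the residue field of $T$. Let $R\to S_\alpha\to T$ be a nonempty family of factorizations into weakly regular maps. Suppose that the residue fields $k_\alpha\subseteq K$ of the $S_\alpha$ are directed downward and that $\bigcap_\alpha k_\alpha=k$. Then $s(S_\alpha)=s(R)$ for some $\alpha$.

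*Proof.* The function $f(U)=h_T(U)-s(R)\dim U$ on subspaces of $K^n$ is submodular. Call $U$ *bad* if $f(U)<0$.

Say that $U$ is *defined over* a subfield $E\subseteq K$ if it is spanned by vectors in $E^n$. Equivalently, its reduced row echelon basis lies in $E^n$. This property is preserved by sums and intersections of subspaces.

Suppose the proposition fails, so that $s(S_\alpha)<s(R)$ for all $\alpha$. By (2) and Lemma 2, some bad subspace is defined over each $k_\alpha$, but none is defined over $k$.

Let $r_\alpha\le n$ be the least dimension of a bad subspace defined over $k_\alpha$. It can only increase when $k_\alpha$ shrinks. Choose $\alpha_0$ with $r=r_{\alpha_0}$ maximal, and keep only the indices with $k_\alpha\subseteq k_{\alpha_0}$. The hypotheses still hold, and now $r_\alpha=r$ for all $\alpha$.

Let $W_\alpha$ be the sum of all bad $r$-dimensional subspaces defined over $k_\alpha$. We claim that $W_\alpha$ is bad. Let $W$ and $U$ be bad and defined over $k_\alpha$, with $\dim U=r$ and $U\not\subseteq W$. Then $\dim(W\cap U)<r$, so $f(W\cap U)\ge0$. Hence
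$$f(W+U)\le f(W)+f(U)-f(W\cap U)<0 .$$
As $W_\alpha$ is a sum of finitely many such $U$, the claim follows by adding them one at a time.

If $k_\beta\subseteq k_\alpha$, then $W_\beta\subseteq W_\alpha$. Choose $\alpha$ with $\dim W_\alpha$ minimal. Then $W_\alpha=W_\beta$ whenever $k_\beta\subseteq k_\alpha$. The entries of the reduced row echelon basis of $W_\alpha$ therefore lie in all these fields $k_\beta$, hence in $k$. So a bad subspace is defined over $k$, a contradiction. ∎

## 4. Proof of Theorem 1(a)

Put $S_\Gamma=R^\Gamma_{Q^\Gamma}$, which equals $R_Q\otimes_AA^\Gamma$ by pure inseparability. The map $R_Q\to S_\Gamma$ is flat and local with Artinian closed fibre. It takes parameter ideals to parameter ideals and multiplies all colengths by the same constant. Hence $s(S_\Gamma)\le s(R_Q)$. To prove equality we may assume $s(R_Q)>0$, so $R_Q$ is Cohen–Macaulay by (F1).

By (F3) for $R/Q$, there is a $\Gamma_1$ such that $Q^\Gamma=QR^\Gamma$ for all $\Gamma\subseteq\Gamma_1$. We consider only such $\Gamma$. The inclusion $A^\Gamma\to A^{\Gamma_1}$ is flat by the fibrewise criterion [Stacks, 00MP], since both rings are flat over $A$ and $A^\Gamma/\mathfrak m_AA^\Gamma$ is a field. So the maps
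$$R_Q\to S_\Gamma\to S_{\Gamma_1}$$
are flat and their closed fibres are fields. In particular, they are weakly regular. Write $\kappa$ for the residue field of $R_Q$. The residue fields $\kappa_\Gamma=\kappa\otimes_AA^\Gamma$ of the $S_\Gamma$ are directed downward.

We check that $\bigcap_\Gamma\kappa_\Gamma=\kappa$. Let $a$ lie in the intersection, and let $D=(R/Q)[a]$. The ring $\kappa(a)\otimes_\kappa\kappa_\Gamma$ is a localization of $D^\Gamma$, so it is a domain for small $\Gamma$ by (F3). Its element $a\otimes1-1\otimes a$ is nilpotent, because $a$ is purely inseparable over $\kappa$. So this element is zero, which forces $a\in\kappa$.

Proposition 3 now gives a $\Gamma_0$ with $s(S_{\Gamma_0})=s(R_Q)$. For $\Gamma\subseteq\Gamma_0$, Lemma 2 gives $s(S_{\Gamma_0})\le s(S_\Gamma)\le s(R_Q)$, so equality holds. ∎

## 5. Proof of Theorem 1(b)

**Lemma 4.** Let $(R,\mathfrak m,k)$ be Cohen–Macaulay, and let $P$ be a prime of $R[X_1,\dots,X_t]$ lying over $\mathfrak m$. Then $S=R[X_1,\dots,X_t]_P$ satisfies $s(S)=s(R)$.

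*Proof.* By induction we may assume there is a single variable $X$. The map $R\to S$ is weakly regular, so $s(S)\le s(R)$.

*Case 1: $P=\mathfrak mR[X]$.* Let $S_j$ be the localization of $R[X^{2^j}]$ at $\mathfrak mR[X^{2^j}]$. Since $R[X]$ is free over $R[X^{2^j}]$, the maps $R\to S_j\to S$ are weakly regular. The residue fields $k(X^{2^j})$ decrease. Their intersection is $k$, because a nonconstant element of $k(X^{2^j})$ has degree at least $2^j$ as a rational function of $X$. By Proposition 3, $s(S_j)=s(R)$ for some $j$. But $S_j\cong S$.

*Case 2: $P=(\mathfrak m,g)$, where $g$ is monic of degree $r$ and irreducible modulo $\mathfrak m$.* Then $g$ is a fibre parameter. Let $I$ be a parameter ideal of $R$. Every ideal of $S$ containing $(I,g)$ has the form $JS$ for an ideal $J\supseteq(I,g)$ of $R[X]$. The module $R[X]/J^{[q]}$ is supported only at $P$, so its length over $R$ is $r\,\ell_S(S/J^{[q]}S)$.

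Let $J_i\subseteq R$ be the ideal of coefficients of $X^i$ in the elements of $J$ of degree at most $i$. Then $J_i\supseteq I$ for all $i$, and $J_i=R$ for $i\ge r$. Filtering $R[X]/J$ by degree gives
$$r\,\ell(S/JS)=\sum_{0\le i<r}\ell(R/J_i).\tag{3}$$
If $bX^i+(\text{lower terms})$ lies in $J$, then $J^{[q]}$ contains an element $b^qX^{qi+u}+(\text{lower terms})$ for each $0\le u<q$. The same filtration therefore gives $r\,\ell(S/J^{[q]}S)\le q\sum_{i<r}\ell(R/J_i^{[q]})$. Since $\dim S=\dim R+1$, we get
$$r\,e(JS)\le\sum_{0\le i<r}e(J_i).\tag{4}$$
By (1), (3), (4) and the definition of $s(R)$,
$$e(I,g)-e(JS)\ \ge\ \frac1r\sum_{i<r}\big(e(I)-e(J_i)\big)\ \ge\ \frac{s(R)}r\sum_{i<r}\ell(J_i/I)\ =\ s(R)\,\ell\big(JS/(I,g)S\big).$$
Hence $s(S)\ge s(R)$ by (F2). ∎

*Proof of Theorem 1(b).* Let $(R,\mathfrak m,k)\to(S,\mathfrak n,L)$ be flat and local with geometrically regular closed fibre. If $R$ is not Cohen–Macaulay, neither is $S$, and both signatures vanish by (F1). So assume $R$ is Cohen–Macaulay. By Lemma 2, $s(S)\le s(R)$. By (2), it remains to show that $h_S(U)\ge s(R)\dim U$ for every subspace $U\subseteq L^n$.

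Write $U$ as the row space of a matrix $(a_{ij})$ over $L$, and let $X=(X_{ij})$ be a matrix of variables of the same size. Let $N$ be the kernel of $S[X]\to L$, $X_{ij}\mapsto a_{ij}$, and let $P$ be its contraction to $R[X]$. We get a commutative square of flat local maps
$$\begin{array}{ccl}R&\longrightarrow&R'=R[X]_P\\ \downarrow&&\ \downarrow\\ S&\longrightarrow&T=S[X]_N .\end{array}$$
The residue field of $T$ is $L$, and that of $R'$ is $k'=k(a_{ij})$.

All four maps are weakly regular. For the horizontal maps, the closed fibres are localizations of polynomial rings over fields. The closed fibre of $R'\to T$ is a localization of
$$S[X]\otimes_{R[X]}k'=(S/\mathfrak mS)\otimes_kk' .$$
This ring is regular, because $S/\mathfrak mS$ is geometrically regular and $k'/k$ is finitely generated [Stacks, 0381].

Let $U'\subseteq(k')^n$ be the row space of $(a_{ij})$ over $k'$, so that $LU'=U$. Applying Lemma 2 twice, then (2) and Lemma 4, we obtain
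$$h_S(U)=h_T(U)=h_{R'}(U')\ \ge\ s(R')\dim U'=s(R)\dim U .\qquad ∎$$

## 6. Proof of Theorem 1(c)

Let $R$ be of finite type over a local G-ring $A$. The map $R\to R\otimes_A\widehat A$ is faithfully flat with geometrically regular fibres [Stacks, 07C1]. By (b), it preserves the signatures of local rings. It also induces a quotient map on spectra [Stacks, 02JY]. So we may assume that $A$ is complete.

Each map $\operatorname{Spec}R^\Gamma\to\operatorname{Spec}R$ is a homeomorphism, and a supremum of lower semicontinuous functions is lower semicontinuous. By (a), we may therefore assume that $R$ is F-finite, hence excellent.

Lower semicontinuity is automatic at a prime $Q$ with $s(R_Q)=0$. If $s(R_Q)>0$, then $R_Q$ is a Cohen–Macaulay domain by (F1). By excellence, so is $R_f$ for some $f\notin Q$, and (F4) applies to $R_f$. ∎

This completes the proof of Theorem 1.

## Appendix. Semicontinuity on all excellent rings

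**Theorem 5.** If $R$ is excellent, then $Q\mapsto s(R_Q)$ is lower semicontinuous.

Together with the first paragraph of Section 6, this gives a second proof of Theorem 1(c), which does not use (F4). We need two further quoted results.

* **(L)** If $P\subseteq Q$, then $s(R_P)\ge s(R_Q)$ [ST, §3].
* **(U)** For an excellent ring $B$ there is a constant $C$ with the following property. For all primes $N$, all ideals $I\subseteq J$ of finite colength in $B_N$, and all $q>1$,
$$\big|\,q^{-\dim B_N}\ell(J^{[q]}/I^{[q]})-(e(I)-e(J))\,\big|\le C\,\ell(J/I)/q .$$
This is [LM, Theorem 1.2.3], which extends the bounds of [Pol].

We also use a standard consequence of prime filtrations and the openness of regular loci.

* **(G)** Let $P$ be a prime of an excellent ring $R$, and let $E$ be a finite module killed by a power of $P$. After inverting an element outside $P$, the ring $R/P$ is regular and $E$ is a successive extension of $\ell(E_P)$ copies of $R/P$. Suppose then that $Q\supseteq P$ and that $z=z_1,\dots,z_c$ lifts a regular system of parameters of $R_Q/PR_Q$. For every $q\geq 1$, the sequence $z^q$ is regular on $E_Q$ if $E\ne0$, and $\ell(E_Q/z^qE_Q)=q^c\,\ell(E_P)$.

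*Proof of Theorem 5.* Fix a prime $P$ with $\sigma=s(R_P)>0$, and fix $\varepsilon>0$. By (L) and Nagata's openness criterion [Mat, Theorem 24.2], it suffices to show that $s(R_Q)\ge\sigma-2\varepsilon$ on a nonempty open subset of $V(P)$. We may invert elements outside $P$ freely.

*Step 1: spreading out the socle.* The ring $R_P$ is Cohen–Macaulay by (F1). So we may assume that $P=\sqrt I$ for an ideal $I$ generated by a regular sequence, and that $(I:P)/I$ is free over $R/P$ with basis $v_1,\dots,v_n$. Let $B=R[X]$, where $X$ is an $n\times n$ matrix of variables. Take $C$ as in (U), and fix $q>1$ with $C/q\le\varepsilon$.

Consider the injections
$$(I:P)/I\to R/I,\qquad R/(I:P)\to(R/I)^t,\qquad M:=(I:P)^{[q]}/I^{[q]}\to R/I^{[q]},$$
where the second is multiplication by $t$ generators of $P$. We may assume that the conclusions of (G) hold for their three cokernels. For $Q\supseteq P$ and $z$ as in (G), these maps then stay injective after localizing at $Q$ and reducing modulo $z$ or $z^q$. Also $z$ is regular on $R_Q/IR_Q$, which is an extension of $(R/(I:P))_Q$ by a free $(R/P)_Q$-module. Consequently:

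* $R_Q$ is Cohen–Macaulay, and $(I,z)$ is a parameter ideal.
* The $v_j$ give a basis of the socle of $R_Q/(I,z)$, by the first two injections.
* The module $M_Q/z^qM_Q=M_Q/Q^{[q]}M_Q$ embeds in $R_Q/(I,z)^{[q]}$.

Our assumptions pass from $(R,P)$ to $(B,PB)$. So these three statements also hold at every prime $N\in V(PB)$.

*Step 2: a constructible function.* For $N\in V(PB)$, let $I_N=(I,z)B_N$, where $z$ lifts a regular system of parameters of $B_N/PB_N$. Put
$$J_N=I_N+\Big(\sum_jX_{ij}v_j:1\le i\le n\Big),\qquad \psi(N)=q^{-\dim B_N}\,\ell\big(J_N^{[q]}/I_N^{[q]}\big).$$
The length $r(N)=\ell(J_N/I_N)$ is the rank of $X$ over the residue field $\kappa(N)$.

For a finite $B$-module $E$, set $\varphi_E(N)=q^{-\dim B_N}\ell(E_N/N^{[q]}E_N)$. Step 1 gives $\psi=\varphi_{E_1}-\varphi_{E_2}$, where
$$E_1=M\otimes_RB,\qquad E_2=E_1\Big/\Big(\sum_jv_j^q\otimes X_{ij}^q:1\le i\le n\Big).$$
In particular, $\psi$ does not depend on $z$.

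Each $\varphi_E$ is constructible on $V(PB)$, by the classical argument for Hilbert–Kunz functions (cf. [SB]). Indeed, for $N'\supseteq N$ we have $\dim B_{N'}=\dim B_N+\operatorname{ht}(N'/N)$, since $B_{N'}$ is Cohen–Macaulay. So (G), applied to the prime $N$ and the module $E/N^{[q]}E$, shows that $\varphi_E$ is constant on a nonempty open subset of $V(N)$. Noetherian induction gives constructibility. Hence
$$Z=\{N\in V(PB):\ \psi(N)<(\sigma-\varepsilon)\,r(N)\}$$
is a constructible set.

*Step 3: conclusion.* If $N$ lies over $P$, then $s(B_N)=\sigma$ by Lemma 4, so $N\notin Z$ by (U). By Chevalley's theorem, the image of $Z$ in $V(P)$ is constructible. It misses the generic point, so it misses a nonempty open subset.

Let $Q$ lie in this open subset, and take $z$ as in (G). Any ideal $J$ of $R_Q$ between $(I,z)$ and $(I,z):Q$ has the form $(I,z)+(\sum_ja_{ij}v_j:1\le i\le n)$ for an $n\times n$ matrix $a$ over $R_Q$. Let $N$ be the kernel of $B\to\kappa(Q)$, $X\mapsto a$. Then $N\notin Z$.

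The map $R_Q\to B_N$ is weakly regular, with the entries of $X-a$ as fibre parameters. We may take $I_N=(I,z,X-a)$, and then $J_N=(J,X-a)$. By (1) and (U),
$$e(I,z)-e(J)=e(I_N)-e(J_N)\ \ge\ \psi(N)-\varepsilon\, r(N)\ \ge\ (\sigma-2\varepsilon)\,\ell\big(J/(I,z)\big).$$
Thus $s(R_Q)\ge\sigma-2\varepsilon$ by (F2). ∎
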